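\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ha}{\mathcal H}

\title[]{Minimizing cone-like clusters in $\R^N$ with many chambers or with low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a cone-like cluster is minimizing as soon as its trace on the unit sphere is minimizing in each set of a sufficiently coarse open cover. The criterion requires no regularity and no explicit knowledge of the cone. We use it to show that, in all large dimensions $N$, at least $N^{31/19-\varepsilon}$ congruent chambers can meet at the vertex of a minimizing cone, and that there is a minimizing cone with three chambers whose density lies strictly between those of the triple junction and of the tetrahedral cone.
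\end{abstract}

\section{Introduction}

The subject of this paper is the family of {\it minimizing cone-like clusters}, namely the partitions of $\R^N$ into finitely many cones, called chambers, whose perimeter cannot be lowered by a compactly supported change (see Section \ref{sec.prel} for the definitions). Every blow-up of an isoperimetric cluster belongs to this family, see \cite{Al,Ma}.\\

For $N\le 3$ the family is known. By Taylor's theorem \cite{Ta}, the only possible boundaries in $\R^3$ are the plane, the triple junction $Y\times\R$, and the cone $T$ over the edges of a regular tetrahedron. Their densities are
\[
1,\qquad \frac32,\qquad \Theta_T=\frac3\pi\arccos\Big(-\frac13\Big)=1.8245\ldots
\]
For $N\ge4$ there is no classification; the polyhedral cones of $\R^4$ are discussed in \cite{Va}. One feature of Taylor's list survives in every dimension: Hirsch and Marini \cite{HM} proved that a minimizing cone with at least three chambers has density at least $3/2$, with equality only for $Y\times\R^{N-2}$. It is then natural to ask how many chambers can meet at a point, and whether the next density after $3/2$ is always $\Theta_T$.

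Concerning the first question, the cone associated with a regular simplex is minimizing and has $N+1$ chambers \cite{LM}. The cone associated with a hypercube is minimizing for $N\ge4$ and has $2N$ chambers \cite{Br}, which is the largest number we have found in the literature. We show that the maximal number of chambers is not linear in $N$.

\begin{thm}\label{thm.many}
For every $\varepsilon>0$ and every sufficiently large $N$, there exists a minimizing cone-like cluster in $\R^N$ with at least
\[
N^{\frac{31}{19}-\varepsilon}
\]
chambers, all congruent to one another.
\end{thm}

The answer to the second question is negative.

\begin{thm}\label{thm.low}
For every sufficiently large $N$, there exists a minimizing cone-like cluster $\E$ in $\R^N$ with exactly three chambers and
\[
\frac32<\Theta_0(\E)<1.82<\Theta_T.
\]
\end{thm}

The usual ways of proving that a cone is minimizing need precise information on it. Paired calibrations \cite{LM,Br} are written down for explicit cones. Lawlor's criterion \cite{La}, which is very effective in high dimension (see for instance \cite{Zh}), asks for a smooth link with bounds on its curvature and normal radius. The cones of Theorem \ref{thm.many} come from a variational problem on the sphere, and no such information is available for them. Both theorems rest instead on the following principle.

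\begin{thm}\label{thm.loc}
Let $\Sigma$ be a partition of $\Sp^{N-1}$, and let $\varphi_1,\dots,\varphi_J\in C^1(\Sp^{N-1})$ have no common zero and satisfy
\begin{equation}\label{eq.cost}
\sum_j|\nabla\varphi_j|^2\le\frac{(N-1)^2}{4}\sum_j\varphi_j^2\qquad\text{on }\Sp^{N-1}.
\end{equation}
If $\Sigma$ is minimizing in each of the open sets $\{\varphi_j\ne0\}$, then the cone over $\Sigma$ is a minimizing cone-like cluster.
\end{thm}

Theorem \ref{thm.loc} is a nonlinear counterpart of the IMS localization formula for Schr\"odinger operators \cite[Section 3.1]{CFKS}. Its constant is the one suggested by the linear theory: the cone over a smooth minimal hypersurface of $\Sp^{N-1}$ is stable exactly when the first Jacobi eigenvalue of the hypersurface is at least $-(N-1)^2/4$. The proof, given in Section \ref{sec.loc}, dilates a competitor by a factor depending on the direction.\\

We prove Theorem \ref{thm.many} in Section \ref{sec.many} by showing that:
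\begin{itemize}
\item[i)] if a finite group acts freely on the sphere, in a suitable quantitative sense, then the translates of a fundamental domain of least perimeter satisfy the assumptions of Theorem \ref{thm.loc};
\item[ii)] certain metacyclic groups, of order much larger than $N$, act in this way.
\end{itemize}
The groups are classical in the theory of spherical space forms \cite[Chapter 5]{Wo}. Averaging over random fundamental domains, as we do in i), is an idea used for flat tori in \cite{KORW,AK}. The exponent $31/19$ comes from the distribution of primes in arithmetic progressions.

In Section \ref{sec.cons} we deduce Theorem \ref{thm.low}. The cone is modelled on the self-shrinking lens of the planar network flow \cite{CG,Sch}. One half of it is a capillary cone of the kind constructed by Firester, Tsiamis and Wang \cite{FTW}, who prove minimality results for the capillary energy when the contact angle is close to $0$ or to $\pi/2$. Here the angle is $\pi/3$, and the competitors need not be symmetric.

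Our examples concern large dimensions only. The classification in $\R^4$ and the true growth of the maximal number of chambers are not settled here.

\section{Preliminaries and notation}\label{sec.prel}

A {\it partition} of a Riemannian manifold is a finite family $\E=\{\E(i)\}_{i\in I}$ of sets of locally finite perimeter, its {\it chambers}, which are disjoint and cover the manifold up to null sets. In particular the exterior chamber of a cluster is counted among the chambers. For a Borel set $A$ we put
\[
P(\E;A)=\frac12\sum_{i\in I}P(\E(i);A).
\]
This is the area of $A\cap\partial^*\E$, where $\partial^*\E$ is the union of the reduced boundaries of the chambers \cite[Chapter 29]{Ma}. We write $P(\E)$ for the total perimeter.

We say that $\E$ is {\it minimizing in} an open set $U$ if $P(\E;K)\le P(\F;K)$ for every compact $K\subset U$ and every partition $\F=\{\F(i)\}_{i\in I}$ that agrees with $\E$ outside $K$.\\

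The {\it cone over} a partition $\Sigma$ of $\Sp^{N-1}$ is the partition $\E$ of $\R^N$ with chambers $\{rz:r>0,\ z\in\Sigma(i)\}$. Its density is
\[
\Theta_0(\E)=\frac{P(\E;B_1)}{\omega_{N-1}}=\frac{P(\Sigma)}{\Ha^{N-2}(\Sp^{N-2})}.
\]
It is a {\it minimizing cone-like cluster} if it is minimizing in $\R^N$. In this case the chambers can be taken to be open cones, by the density estimates of \cite[Chapter 30]{Ma}.

We use the standard slicing and change of variables formulas for $BV$ functions \cite[Chapter 3]{AFP}. For a vector-valued map $\Psi$, the symbol $|D\Psi|$ denotes the Hilbert--Schmidt norm of the differential. The distance of $\theta\in\R$ from the integers is $\|\theta\|$. The letter $C$ denotes absolute constants, which may change from line to line.

\section{Localization of minimality}\label{sec.loc}

\begin{proof}[Proof of Theorem \ref{thm.loc}]
Put $n=N-1$ and $\chi_j=\varphi_j/(\sum_k\varphi_k^2)^{1/2}$. The differential of the map $v\mapsto v/|v|$ is $1/|v|$ times an orthogonal projection. Hence, by \eqref{eq.cost},
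\begin{equation}\label{eq.chi}
\sum_j\chi_j^2=1,\qquad\sum_j\chi_j\nabla\chi_j=0,\qquad\sum_j|\nabla\chi_j|^2\le\frac{n^2}4.
\end{equation}

We identify $\R^N\setminus\{0\}$ with the cylinder $(0,\infty)\times\Sp^n$ by writing $x=(ns)^{1/n}z$. For a smooth function $u$ we have
\[
|\nabla u|\,dx=\sqrt{|\nabla_zu|^2+n^2s^2(\partial_su)^2}\;ds\,dz .
\]
Let $\E$ be the cone over $\Sigma$ and let $\F$ be a competitor. After a dilation, $\F$ agrees with $\E$ on $\{s>s_0\}$ for some $s_0\in(0,1)$. Let $B$ be the ball $\{s<1\}$. Regard $\F$ as a partition of the cylinder with its product metric; let $\mu$ be the area measure of $\partial^*\F\cap\{s<1\}$ and $(\nu_s,\nu_z)$ a unit normal, both in this metric. Then
\begin{equation}\label{eq.polar}
P(\F;B)=\int\sqrt{|\nu_z|^2+n^2s^2\nu_s^2}\;d\mu,\qquad P(\E;B)=P(\Sigma).
\end{equation}

Fix $j$, and write $\chi=\chi_j$ and $U=\{\chi\ne0\}$. The map
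\[
(s,z)\mapsto(\sigma,z)=(\chi(z)^2s,\,z)
\]
is a $C^1$ diffeomorphism of $(0,\infty)\times U$. Let $\G$ be the image of $\F$, and let $\G_\sigma$ be its slice at height $\sigma$. For almost every $\sigma>0$ this slice is a partition of $U$. It agrees with $\Sigma$ outside $\{\chi^2\ge\sigma/s_0\}$, which is a compact subset of $\{\chi^2>\sigma\}\subset U$. By assumption,
\[
P(\Sigma;\{\chi^2>\sigma\})\le P(\G_\sigma;\{\chi^2>\sigma\}).
\]

We integrate this inequality in $\sigma$. By slicing, the right-hand side gives the variation of $\G$ in the $z$-directions on the image of $(0,1)\times U$. If $v(\sigma,z)=u(\sigma/\chi^2,z)$, then
\[
\nabla_zv\;d\sigma\,dz=\big(\chi^2\nabla_zu-2s\,\partial_su\,\chi\nabla\chi\big)\,ds\,dz,
\]
and the same formula holds for $u\in BV_{\rm loc}$. Applying it to the characteristic functions of the chambers, we find
\[
\int_{\partial^*\Sigma}\chi_j^2\,d\Ha^{n-1}\le\int|\chi_j|\,\big|\chi_j\nu_z-2s\nu_s\nabla\chi_j\big|\,d\mu .
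\]
By the Cauchy--Schwarz inequality and \eqref{eq.chi},
\begin{align*}
\Big(\sum_j|\chi_j|\,\big|\chi_j\nu_z-2s\nu_s\nabla\chi_j\big|\Big)^2
&\le\sum_j\big|\chi_j\nu_z-2s\nu_s\nabla\chi_j\big|^2\\
&=|\nu_z|^2+4s^2\nu_s^2\sum_j|\nabla\chi_j|^2\le|\nu_z|^2+n^2s^2\nu_s^2 .
\end{align*}
Summing over $j$ and using \eqref{eq.polar}, we obtain $P(\E;B)\le P(\F;B)$.
\end{proof}

\section{Proof of the lower bound for the number of chambers}\label{sec.many}

Theorem \ref{thm.many} follows from two lemmas, which correspond to items i) and ii) of the Introduction.

\begin{lem}\label{lem.free}
There is an absolute constant $c_0>0$ with the following property. Let $\Gamma\subset O(N)$ be a nontrivial finite group. Suppose that a Lipschitz map $\Psi$ from $\Sp^{N-1}$ to some Euclidean space satisfies
\begin{equation}\label{eq.sep}
|D\Psi|^2\le\Lambda\ \text{ a.e.},\qquad|\Psi(gz)-\Psi(z)|\ge1\ \text{ for all $z$ and all }g\in\Gamma\setminus\{1\}.
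\end{equation}
If $\Lambda\log|\Gamma|\le c_0N^2$, then $\R^N$ contains a minimizing cone-like cluster with $|\Gamma|$ congruent chambers.
\end{lem}

\begin{lem}\label{lem.group}
Let $m$ be a sufficiently large prime and $d=m-1$. Let $\rho\ge100\log m$ be a divisor of $d$ which is divisible by every prime factor of $d$. Put $K=m\rho$, and let $N\ge K$ be a multiple of $2d$. Then there are a group $\Gamma\subset O(N)$ of order $dK$ and a map $\Psi$ satisfying \eqref{eq.sep} with $\Lambda=CKN$.
\end{lem}

We first show how they imply the theorem.

\begin{proof}[Proof of Theorem \ref{thm.many}]
Fix $b>12/5$. We use the prime number theorem for progressions with prime power modulus, due to Gallagher \cite{Ga}, in the range given by Huxley's density estimate; see \cite[Section 3.3]{BS}. It states that, as $q\to\infty$ through the powers of $3$, the sum of the von Mangoldt function over the integers of $(q^b,2q^b]$ congruent to $1$ modulo $q$ is asymptotic to $\frac32q^{b-1}$. Proper prime powers contribute $O(q^{b/2}\log q)$, which is negligible. So for every large power $q$ of $3$ there is a prime
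\[
m\equiv1\pmod q,\qquad q^b<m\le2q^b .
\]
The number $\rho=3(m-1)/q$ satisfies the assumptions of Lemma \ref{lem.group}. Up to bounded factors, $K$ equals $q^{2b-1}$ and $dK$ equals $q^{3b-1}$.

Let $N_q$ be the least multiple of $2d$ exceeding $C_1K\log m$. If the absolute constant $C_1$ is large, then $CKN_q\log(dK)\le c_0N_q^2$. The two lemmas give a minimizing cone-like cluster in $\R^{N_q}$ with $dK$ congruent chambers.

Given a large $N$, take the largest $q$ with $N_q\le N$. The product of the above cone with $\R^{N-N_q}$ is minimizing, as one sees by slicing a competitor. Since $N<N_{3q}=O(q^{2b-1}\log q)$, its number of chambers is at least a constant, depending on $b$, times
\[
(N/\log N)^{\frac{3b-1}{2b-1}} .
\]
The exponent tends to $31/19$ as $b\to12/5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.free}]
\emph{Step 1: the partition.} By \eqref{eq.sep}, $\Gamma$ acts freely on the sphere. Consider the sets $D\subset\Sp^{N-1}$ of finite perimeter such that $\{gD\}_{g\in\Gamma}$ is a partition. This class contains the Voronoi cells of any orbit, and it is closed under $L^1$ convergence with bounded perimeter. Hence it has an element $D$ of least perimeter. We put $\Sigma(g)=gD$.

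The partition $\Sigma$ is minimizing in every open set $U$ whose translates $gU$ are pairwise disjoint. Indeed, let $\Sigma'$ agree with $\Sigma$ outside a compact subset of $U$. Define $D'$ to be equal to $D$ outside $\bigcup_g gU$, and to $g^{-1}\Sigma'(g)$ in $g^{-1}U$. Then $\{gD'\}$ is a partition, and in each translate of $U$ it is a relabelled copy of $\Sigma'$. Its perimeter is $P(\Sigma)+|\Gamma|\,(P(\Sigma')-P(\Sigma))$, so that $P(\Sigma')\ge P(\Sigma)$.

By Theorem \ref{thm.loc}, it remains to find functions satisfying \eqref{eq.cost}, with no common zero, each of which is nonzero at no more than one point of any orbit.\\

\emph{Step 2: the functions.} By averaging $\Psi$ over rotations close to the identity we can make it smooth, keeping the bound on $|D\Psi|$ and replacing $1$ by $1/2$ in \eqref{eq.sep}. Put $t=16\sqrt{\log|\Gamma|}$ and multiply the result by $2t$. We obtain a smooth map, still denoted by $\Psi:\Sp^{N-1}\to\R^p$, with
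\[
|D\Psi|^2\le\Lambda':=4t^2\Lambda,\qquad|\Psi(gz)-\Psi(z)|\ge t\quad\text{for }g\ne1 .
\]
Let $\eta:\R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,0]$, $\eta=1$ on $[1,\infty)$ and $|\eta'|\le2$. For $\xi\in\R^p$ set
\begin{gather*}
h_g(z)=|\xi-\Psi(gz)|^2-|\xi-\Psi(z)|^2,\\
\varphi_\xi(z)=(2\pi)^{-p/4}e^{-|\xi-\Psi(z)|^2/4}\prod_{g\ne1}\eta(h_g(z)).
\end{gather*}
If $\varphi_\xi(z)\ne0$, then $z$ is the unique point of its orbit whose image under $\Psi$ is closest to $\xi$. So $\varphi_\xi$ is nonzero at no more than one point of any orbit.

Fix $z$. Write $\xi=\Psi(z)+X$ and $\Delta_g=\Psi(z)-\Psi(gz)$. The integrals of $\varphi_\xi^2$ and $|\nabla\varphi_\xi|^2$ in $\xi$ become expectations with respect to a standard Gaussian vector $X$. Since $h_g=|\Delta_g|^2+2\langle X,\Delta_g\rangle$ and $|\Delta_g|\ge t\ge2$, the event $\mathcal A_g=\{h_g<1\}$ has probability at most $e^{-|\Delta_g|^2/32}\le|\Gamma|^{-8}$. Hence
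\begin{equation}\label{eq.mass}
\int\varphi_\xi(z)^2\,d\xi\ge\frac12 .
\end{equation}
Moreover,
\[
\nabla h_g=2D\Psi^{\sf T}X-2D(\Psi\circ g)^{\sf T}(X+\Delta_g),
\]
and $\mathbb E|MX|^4\le3|M|^4$ for every matrix $M$. By H\"older's inequality,
\[
\big\|\mathbf 1_{\mathcal A_g}\nabla h_g\big\|_{L^2}\le C\sqrt{\Lambda'}\,|\Delta_g|\,e^{-|\Delta_g|^2/128}\le C\sqrt{\Lambda'}\,e^{-t^2/256}=\frac{C\sqrt{\Lambda'}}{|\Gamma|}.
\]
Therefore
\begin{equation}\label{eq.energy}
\Big(\int|\nabla\varphi_\xi(z)|^2\,d\xi\Big)^{1/2}\le\frac12\|D\Psi^{\sf T}X\|_{L^2}+2\sum_{g\ne1}\big\|\mathbf 1_{\mathcal A_g}\nabla h_g\big\|_{L^2}\le C\sqrt{\Lambda'} .
\end{equation}

The integrands in \eqref{eq.mass} and \eqref{eq.energy} are continuous in $(\xi,z)$ and have Gaussian decay in $\xi$, uniformly in $z$. Both integrals can thus be approximated, uniformly in $z$, by finite Riemann sums with the same nodes and weights. This gives finitely many multiples $\varphi_j$ of the functions $\varphi_\xi$, with no common zero, such that
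\[
\sum_j|\nabla\varphi_j|^2\le C\Lambda\log|\Gamma|\sum_j\varphi_j^2 .
\]
If $c_0$ is small, \eqref{eq.cost} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.group}]
\emph{Step 1: the group.} Write $N=2dL$. We identify $\R^N$ with the space of families $z=(z_x)$ of vectors $z_x\in\C^L$, indexed by the nonzero elements $x$ of the field $\mathbb F_m$. Let $r$ be a primitive root modulo $m$, and define
\[
(Az)_x=e^{2\pi ix/m}z_x,\qquad(Bz)_x=e^{2\pi i/(d\rho)}z_{rx}.
\]
Then $BAB^{-1}=A^r$, and $B^d$ is the scalar $e^{2\pi i/\rho}$. The orders of $A$ and $B$ are the coprime numbers $m$ and $d\rho$. So $\Gamma=\{A^aB^b\}$ is a group of order $md\rho=dK$.

Consider the abelian subgroups
\[
H_*=\langle A,B^d\rangle,\qquad H_c=A^c\langle B\rangle A^{-c}\quad(c\in\mathbb F_m).
\]
They cover $\Gamma$, because $A^cB^bA^{-c}=A^{c(1-r^b)}B^b$, and $r^b\ne1$ unless $d$ divides $b$.

Let $H$ be one of these subgroups. There is an orthogonal decomposition $\R^N=V_1\oplus\dots\oplus V_d$ into copies of $\C^L$ such that each $g\in H$ acts on $V_j$ as a scalar $e^{2\pi i\theta_j(g)}$. We claim that, for $g\ne1$,
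\begin{equation}\label{eq.count}
\#\{j:\|\theta_j(g)\|\le\tau\}\le2\tau K\qquad\text{for every }\tau\ge0 .
\end{equation}
For $g=A^aB^{dk}$ the numbers $\theta_j$ are $ax/m+k/\rho$. If $A^a\ne1$, they are distinct nonzero multiples of $1/K$ modulo $1$. If $A^a=1$, they all satisfy $\|\theta_j\|\ge1/\rho=m/K$. In both cases \eqref{eq.count} holds. For $g$ conjugate to $B^b$ we have $\theta_j=b(1+\rho j)/(d\rho)$, and $1+\rho j$ is coprime to $d\rho$ by the assumption on $\rho$. With $e=\gcd(b,d\rho)$, the $\theta_j$ are then nonzero multiples of $e/(d\rho)$ modulo $1$, and each value is taken $\gcd(b,d)\le e$ times. Since $d\rho\le K$, the claim follows.\\

\emph{Step 2: separating the orbits of one subgroup.} Let $F=16K$. For $v\in\C^L$ with $t=|v|\le1$, let $\psi(v)$ be the vector with components
\[
\psi_k(v)=\sqrt{\frac tF}\,\Big(1-\frac k{Ft}\Big)_+\Big(\frac vt\Big)^{\otimes k},\qquad k=1,\dots,F,
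\]
where the tensor powers are complex and $\psi(0)=0$. Only the indices $k<Ft$ contribute, so $|\psi(v)|\le t$. On the unit sphere of $\C^L$, the map $u\mapsto u^{\otimes k}$ has differential of squared norm $k^2+2k(L-1)$. The derivative of $\sqrt t\,(1-k/(Ft))_+$ is at most $1/\sqrt t$ in absolute value. Hence
\[
|D\psi(v)|^2\le1+F^2t^2+2FLt .
\]
Suppose that $Ft\|\theta\|\ge4$, and let $J=\lfloor Ft/2\rfloor\ge Ft/4$. Summing a geometric series, we get
\begin{equation}\label{eq.psi}
|\psi(e^{2\pi i\theta}v)-\psi(v)|^2\ge\frac t{4F}\sum_{k=1}^J|e^{2\pi ik\theta}-1|^2\ge\frac t{4F}\Big(2J-\frac1{\|\theta\|}\Big)\ge\frac{t^2}{16}.
\end{equation}

For a unit vector $z$ with components $v_j\in V_j$, put $\Psi_H(z)=(\psi(v_j))_{j=1}^d$. Let $g\in H\setminus\{1\}$. By \eqref{eq.count}, the $i$-th smallest of the numbers $\|\theta_j(g)\|$ is at least $i/(2K)$. The sum of $|v_j|^2$ over the indices with $F|v_j|\,\|\theta_j(g)\|<4$ is therefore at most
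\[
\frac{16}{F^2}\sum_{i\ge1}\frac{4K^2}{i^2}=\frac{\pi^2}{24}<\frac12 .
\]
We apply \eqref{eq.psi} to the other indices. Altogether,
\begin{equation}\label{eq.PsiH}
\begin{gathered}
|\Psi_H|\le1,\qquad|D\Psi_H|^2\le d+F^2+2FL\sqrt d\le CKN,\\
|\Psi_H(gz)-\Psi_H(z)|^2\ge\frac1{32}\quad\text{for }g\in H\setminus\{1\}.
\end{gathered}
\end{equation}

\emph{Step 3: at each point only one of the subgroups $H_c$ matters.} Put $\delta=K^{-1/2}$ and
\[
\ell_c(z)=\min\{|gz-z|:g\in H_c\setminus H_*\}.
\]

\emph{Claim:} for every unit vector $z$ there is at most one $c$ with $\ell_c(z)\le2\delta$.\\

\emph{Proof of the claim:} Suppose that $g\in H_c\setminus H_*$ and $g'\in H_{c'}\setminus H_*$, with $c\ne c'$, both move $z$ by at most $2\delta$. The group $\Gamma$ acts on $\mathbb F_m$, with $A^aB^b$ acting as $u\mapsto r^bu+a$. The only fixed point of $g$ is $c$, and the only fixed point of $g'$ is $c'$. Hence $g$ and $g'$ do not commute. As $\Gamma/\langle A\rangle$ is abelian, their commutator is $A^a$ for some $a\ne0$, and $|A^az-z|\le8\delta$. It follows that
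\[
\sum_x|z_x|^2\,\|ax/m\|^2\le4\delta^2 .
\]
Let $S=\{x:\|ax/m\|\le1/(2\sqrt m)\}$. Then $\sum_{x\notin S}|z_x|^2\le16m\delta^2=16/\rho$.

There is $\beta\in\mathbb F_m\setminus\{0,1\}$ such that $|(g^kz)_x|=|z_{\beta^kx}|$ for all $k$ and $x$. Let $k_0=\lceil\log_2m\rceil$. For $0\le k\le k_0$ and $m$ large we have $|g^kz-z|\le2k\delta\le\rho^{-1/2}$, and so
\[
\sum_{x\notin S}|z_{\beta^kx}|^2\le\frac{25}\rho .
\]
Since $25(k_0+1)<\rho$ and $|z|=1$, some $y\ne0$ satisfies $\beta^{-k}y\in S$ for all $k=0,\dots,k_0$. In other words, there are integers $u_k\equiv a\beta^{-k}y\pmod m$ with $0<|u_k|\le\sqrt m/2$.

The integer $u_{k-1}u_{k+1}-u_k^2$ is divisible by $m$ and has absolute value at most $m/2$, so it vanishes. Thus $u_0,\dots,u_{k_0}$ is a geometric progression of integers. Write its ratio in lowest terms. The $k_0$-th powers of the numerator and of the denominator divide $u_{k_0}$ and $u_0$ respectively. As $2^{k_0}\ge m$, the ratio is $\pm1$, and hence $\beta=-1$.

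Then $g$ is conjugate to $B^b$, with $b$ an odd multiple of $d/2$. So $g^2$ is an odd power of the scalar $e^{2\pi i/\rho}$, and it is not the identity because $\rho$ is even. This gives
\[
\frac4\rho\le|g^2z-z|\le4\delta=\frac4{\sqrt{m\rho}},
\]
which contradicts $\rho<m$. The claim is proved.\\

\emph{Step 4: the map $\Psi$.} Let $a_c=\min\{1,(2-\ell_c/\delta)_+\}$. This function has Lipschitz constant at most $2/\delta$, and it is invariant under $H_c$ because $H_c$ is abelian. Define
\[
\Psi(z)=6\,\Big(\frac z\delta,\ \Psi_{H_*}(z),\ \big(a_c(z)\Psi_{H_c}(z)\big)_{c\in\mathbb F_m}\Big).
\]
By the claim, near any point at most one of the $a_c$ is not identically zero. Hence \eqref{eq.PsiH} gives $|D\Psi|^2\le CKN$.

Let $g\ne1$. If $g\in H_*$, then $|\Psi(gz)-\Psi(z)|\ge1$ because of the second component. If $g\in H_c\setminus H_*$ and $|gz-z|\ge\delta$, the same follows from the first component. In the remaining case $a_c(z)=a_c(gz)=1$, and we use the component indexed by $c$. This proves \eqref{eq.sep}.
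\end{proof}

\section{Consequences for the density}\label{sec.cons}

In this section we prove Theorem \ref{thm.low}. Let $N=M+2$. We write the points of $\Sp^{N-1}$ as $(x,y)\in\R^2\times\R^M$, and we use polar coordinates $(r,\theta)$ for $X=\sqrt M\,x$. A partition of the disc $\{r<\sqrt M\}$ lifts to an $O(M)$-invariant partition of the sphere. Up to a factor depending only on $M$, the perimeter of the lift is the length of the interfaces in the metric
\[
g_M=\Big(1-\frac{r^2}M\Big)^{M-1}\Big(\frac{dr^2}{1-r^2/M}+r^2d\theta^2\Big).
\]
Since a diameter lifts to a great sphere, the density of the corresponding cone is this length divided by the length of a diameter. As $M\to\infty$, the length of a diameter tends to $\sqrt{2\pi}$, and $g_M$ converges smoothly on compact subsets of $\R^2$ to
\[
g_\infty=e^{-r^2}(dr^2+r^2d\theta^2).
\]

For $R\ge1$ and $M\le\infty$ large, consider the $g_M$-geodesic which leaves the point $(R,0)$ into the upper half-plane at an angle of $120$ degrees with the outward radial direction. We follow it up to the first local minimum of $r$, and we denote by $\alpha_M(R)$ the polar angle swept out.

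Suppose that $\alpha_M(R)=\pi/2$. Then this arc and its reflections in the coordinate axes bound a lens contained in $\{r\le R\}$. Together with the two segments $\{X_2=0,\ |X_1|\ge R\}$ they form a network $\mathcal N_M(R)$ of geodesics, with two triple junctions at $120$ degrees, which divides the disc into three chambers.

\begin{lem}\label{lem.lens}
There is $R_1>1$ such that $\alpha_\infty(1)<\pi/2<\alpha_\infty(R_1)$. Moreover, if $R\in[1,R_1]$ and $\alpha_\infty(R)=\pi/2$, then the $g_\infty$-length of $\mathcal N_\infty(R)$ is at most $4.555$.
\end{lem}

We postpone this computation to the end of the section.

\begin{proof}[Proof of Theorem \ref{thm.low}]
For $g_\infty$ the minimum of $r$ defining $\alpha_\infty$ is nondegenerate (see the proof of Lemma \ref{lem.lens}). Hence, for large $M$, the functions $\alpha_M$ are continuous on $[1,R_1]$ and converge uniformly to $\alpha_\infty$. We can thus choose $R_M\in(1,R_1)$ with $\alpha_M(R_M)=\pi/2$. Let $\Sigma_M$ be the lift of the partition defined by $\mathcal N_M(R_M)$, and let $\E_M$ be the cone over $\Sigma_M$.

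It is enough to prove the statement for large $M$ along any subsequence on which $R_M$ converges. The networks then converge smoothly, edge by edge and locally, to a network $\mathcal N_\infty(R)$. Their lengths converge as well, by dominated convergence on the two segments. Therefore
\[
\lim_{M\to\infty}\Theta_0(\E_M)\le\frac{4.555}{\sqrt{2\pi}}<1.82 .
\]

\emph{Claim:} there is $\delta\in(0,1/2)$ such that, for large $M$ and every $w\in\R^2$, $\Sigma_M$ is minimizing in $U_w=\{|X-w|<\delta\}$.\\

\emph{Proof of the claim:} Suppose first that $|w|\ge R_1+1$. Then either $U_w$ meets no interface, or it lies in one of the hemispheres $\{\pm x_1>0\}$ and its only interface is $\{x_2=0\}$. The latter is calibrated by the unit normal field to the totally geodesic hypersurfaces $\{\theta={\rm const}\}$. Since the perimeter of a partition is at least that of any one chamber, $\Sigma_M$ is minimizing in $U_w$.

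Now let $|w|<R_1+1$. Slice a competitor by fixing $y/|y|$. Its perimeter is at least the average of the perimeters of the lifts of its slices. So it suffices to prove minimality in the plane, for the metric $g_M$.

By the convergence of the metrics and of the networks, we can choose $\delta$, independent of $M$, so that the disc $\{|X-w|<\delta\}$ lies in a $g_M$-ball $\mathcal B$ with the following properties. The ball is geodesically convex, the distance from any point of $\overline{\mathcal B}$ is convex on $\overline{\mathcal B}$, and the part of the network in $\mathcal B$ is empty, a diameter, or three radii at $120$ degrees.

Consider the last case, and let $p_1,p_2,p_3$ be the endpoints of the radii. By the decomposition of integral $1$-currents into curves \cite[4.2.25]{Fe}, the reduced boundary of each chamber of a competitor contains, up to a null set, a simple curve joining two of the $p_i$. Take such a curve from $p_2$ to $p_3$, and follow the one from $p_1$ to $p_3$ until it first meets the former, at a point $p$. The perimeter of the competitor in $\mathcal B$ is then at least $\sum_i{\rm dist}(p,p_i)$. This convex function of $p$ is critical, hence minimal, at the centre of $\mathcal B$. The case of a diameter needs only one curve, and the empty case is trivial. The claim is proved.\\

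Fix a smooth function $\zeta$ supported in $\{|X|<\delta\}$ and positive on $\{|X|\le\delta/2\}$. Consider the functions $\varphi_w=\zeta(\sqrt Mx-w)$ with $w\in\frac\delta2\mathbb Z^2$; only finitely many of them are not identically zero on the sphere. They have no common zero, and
\[
\sum_w|\nabla\varphi_w|^2\le C_\zeta M\sum_w\varphi_w^2
\]
with $C_\zeta$ independent of $M$. For large $M$ we have $C_\zeta M\le(M+1)^2/4$, so $\E_M$ is minimizing by Theorem \ref{thm.loc}.

Finally, the chamber coming from the lens is invariant under the antipodal map, so $\E_M$ is not a rotation of $Y\times\R^{N-2}$. By the bound and the rigidity statement of \cite{HM} recalled in the Introduction, $\Theta_0(\E_M)>3/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.lens}]
Write $\alpha=\alpha_\infty$ and $h(r)=re^{-r^2/2}$. The function $h$ increases on $[0,1]$ and decreases afterwards. Let $\psi$ be the acute angle between the geodesic and the radial direction. Clairaut's relation reads
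\[
h(r)\sin\psi=c,\qquad c=c(R)=\frac{\sqrt3}2h(R).
\]
Thus $r$ decreases from $R$ to the root $r_-<1$ of $h=c$. This minimum is nondegenerate, since $h'(r_-)>0$. The swept angle and the length of the arc are
\[
\alpha(R)=\int_{r_-}^R\frac{c\,dr}{r\sqrt{h^2-c^2}}\qquad\text{and}\qquad c\,\alpha(R)+\int_{r_-}^R\frac{\sqrt{h^2-c^2}}r\,dr .
\]
So, when $\alpha(R)=\pi/2$, the length of $\mathcal N_\infty(R)$ equals
\[
\Phi(R)=2\pi c+4\int_{r_-}^R\frac{\sqrt{h^2-c^2}}r\,dr+2\int_R^\infty e^{-r^2/2}\,dr .
\]
We use this formula to define $\Phi$ for all $R\ge1$. Since $\sqrt{h(R)^2-c^2}=h(R)/2$,
\begin{equation}\label{eq.Phi}
\Phi'(R)=c'(R)\,\big(2\pi-4\alpha(R)\big),\qquad\lim_{R\to\infty}\Phi(R)=2\sqrt{2\pi}>5 .
\end{equation}
We check below that
\begin{equation}\label{eq.num}
\alpha(1)<\frac\pi2,\qquad\Phi(1)\le4.555 .
\end{equation}
As $c'<0$ for $R>1$, \eqref{eq.Phi} and \eqref{eq.num} show that $\Phi$ decreases just after $R=1$ and later returns to the value $\Phi(1)$. Before the first return there is a point $R_1$ with $\Phi'(R_1)>0$. Then $\alpha(R_1)>\pi/2$ and $\Phi\le\Phi(1)$ on $[1,R_1]$, as required.

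To prove \eqref{eq.num}, let $R=1$. Then $c^2=3/(4e)$, and $h(0.64)<c<h(0.65)$ gives $0.64<r_-<0.65$. Put $u=1-r^2\in[0,0.6)$ and $\phi=\pi/2-\psi\in[0,\pi/6]$. Clairaut's relation yields $|d\theta|=|d\phi|/u$ and
\[
-\log(1-u)-u=\log\frac43+2\log\cos\phi .
\]
The left-hand side divided by $u^2$ is increasing in $u$, and so is $-\phi^{-2}\log\cos\phi$ in $\phi$. Evaluating at $u=0.6$ and at $\phi=\pi/6$, we find
\[
0.88\,u^2\ge\Big(1-\frac{36\phi^2}{\pi^2}\Big)\log\frac43,\qquad\text{hence}\qquad u^2\ge0.32\Big(1-\frac{36\phi^2}{\pi^2}\Big).
\]
It follows that
\[
\alpha(1)=\int_0^{\pi/6}\frac{d\phi}u\le\frac{\pi}{6\sqrt{0.32}}\cdot\frac\pi2<\frac\pi2 .
\]

The integrand of the middle term of $\Phi(1)$ is $\sqrt f$, where $f(r)=e^{-r^2}-c^2/r^2$. On $(0,1]$ we have $f''\le2/e-6c^2<0$, so $\sqrt f$ is concave on $[r_-,1]$. Moreover $f'(0.825)>0$ and $\sqrt{f(0.825)}<0.318$, and the midpoint of $[r_-,1]$ is smaller than $0.825$. By Jensen's inequality, $\int_{r_-}^1\sqrt f\,dr\le0.36\cdot0.318$. Since $2\pi c<3.301$ and $2\int_1^\infty e^{-r^2/2}dr<0.796$, we conclude that
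\[
\Phi(1)\le3.301+0.458+0.796=4.555 .\qedhere
\]
\end{proof}

\end{document}
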